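\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\cris}{cris}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lie}{Lie}

\title{Ordinary representations for $\mathrm U(3)$ via Hida theory}
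\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergdall and Chojecki which places the
ordinary representation of Breuil and Herzig in the completed cohomology of a
definite unitary group in three variables, when the Galois representation is
totally indecomposable above $p$. The proof rests on the ordinary projector and
on Emerton's adjunction for ordinary parts. It uses no eigenvariety, no locally
analytic representation and no hypothesis modulo $p$. We also reprove their
second theorem, on the indecomposable case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a generic ordinary representation $\rho_p\colon G_{\Q_p}\to\GL_n(L)$, with
$L/\Q_p$ finite, Breuil and Herzig \cite{BH} attach an admissible unitary Banach
representation $\Pi(\rho_p)^{\ord}$ of $\GL_n(\Q_p)$ whose constituents are
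principal series. They predict that it describes the principal series part of the
corresponding Hecke eigenspace in the completed cohomology of a definite unitary
group \cite[Conjecture 4.2.2]{BH}.

For $n=3$, and under an indecomposability hypothesis, Bergdall and Chojecki
\cite{BC} showed that $\Pi(\rho_p)^{\ord}$ does embed in this eigenspace. Their
statement involves only unitary representations, but their argument passes
through the eigenvariety and through locally analytic representations. We show
that their main theorem can be proved without this detour.

\subsection*{Results}
Let $F/F^+$ be a CM extension with $p$ totally split in $F$, let $\mathbf G$ be a
definite unitary group in three variables attached to it, and fix a tame level
$K^p$. Let $\widehat H^0(K^p)_L$ be the completed cohomology. Fix an automorphic
representation $\pi$ of $\mathbf G$ of tame level $K^p$, with unramified Hecke
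eigensystem $\lambda$ and semisimple Galois representation
$\rho\colon G_F\to\GL_3(L)$. For each $v\mid p$ in $F^+$ choose a place
$\tilde v\mid v$ of $F$, and let $\rho_v$ be the restriction of $\rho$ to
$G_{F_{\tilde v}}=G_{\Q_p}$.

As in \cite{BC}, $\rho_v$ is called \emph{generic ordinary} if it is crystalline
and
\[
\rho_v\sim\begin{pmatrix}\psi_1&*&*\\&\psi_2&*\\&&\psi_3\end{pmatrix},
\]
where the $\psi_i$ have Hodge--Tate weights $h_1<h_2<h_3$ and no ratio
$\psi_i/\psi_j$ is the cyclotomic character. It is \emph{totally indecomposable}
if all its subquotients are indecomposable. Here are the main theorem of \cite{BC}
and its complement for $F^+=\Q$ (see Section~\ref{ss:proofs}).

\begin{theoA}
If $\rho_v$ is generic ordinary and totally indecomposable for every $v\mid p$,
then $\widehat\bigotimes_{v\mid p}\Pi(\rho_v)^{\ord}$ is isomorphic to a closed
subrepresentation of $\widehat H^0(K^p)_L^\lambda$.
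\end{theoA}

\begin{theoB}
If $F^+=\Q$ and $\rho_p$ is generic ordinary and indecomposable, then
$\Pi(\rho_p)^{\ord}$ is isomorphic to a closed subrepresentation of
$\widehat H^0(K^p)_L^\lambda$.
\end{theoB}

Our starting point is that a principal series which does not map to the eigenspace
cannot obstruct the extension of maps to it. Write $I(\chi)$ for the continuous
principal series of $G=\prod_{v\mid p}\GL_3(\Q_p)$ attached to a character $\chi$
of the diagonal torus.

\begin{theoC}
Let $\chi$ be unitary, and suppose that
$\Hom_G(I(\chi),\widehat H^0(K^p)_L^\lambda)=0$. Let
$0\to\Pi'\to\Pi\to I(\chi)\to0$ be an exact sequence of admissible unitary
representations. Then every $G$-map $\Pi'\to\widehat H^0(K^p)_L^\lambda$ extends
uniquely to $\Pi$.
\end{theoC}

This follows in a few lines from the finite dimensionality of ordinary forms of a
fixed weight. Theorem~A is then proved as follows. The representation to be
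embedded is filtered by principal series, each attached to an ordering of the
$\psi_i$ at every place. The bottom one maps to the eigenspace because $\pi$ is
ordinary. If another one did, congruences with ordinary forms of large weight
would make some $\rho_v$ triangular in a second order, which total
indecomposability forbids. So Theorem~C extends the map one step at a time. All we
need to know about the extensions inside $\Pi(\rho_v)^{\ord}$ is that they are
non-split.

The proof in \cite{BC} uses the interpolation of crystalline periods, an
adjunction formula for the Jacquet functor based on Verma modules, a multiplicity
theorem of Chenevier and the computation of universal unitary completions. None of
these enters our proof of Theorem~A. The later treatment of $\GL_n$ in \cite{BH2}
also goes through a locally analytic adjunction formula, and it relies on the
locally analytic socle conjecture, proved in \cite{BHS} under Taylor--Wiles
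hypotheses.

The closest precedent for our argument is \cite[\S4.3]{BH}. There an argument due
to Pa\v{s}k\=unas gives the vanishing of $\Ext^1$ from a principal series to a
space of automorphic forms modulo $p$. It yields Theorem~A under further
hypotheses, among them the total indecomposability of the reductions
$\overline\rho_v$ \cite[Theorem 4.4.8]{BH}. The plan of extending from the socle
is taken from there, and the control of extensions by ordinary parts goes back to
Emerton \cite{EmO2}. What we add is to argue in characteristic zero and at the
eigensystem $\lambda$ itself. This dispenses with Serre weights and with every
condition on $\overline\rho$.

To see that our maps are injective we need the principal series to be irreducible.
This is taken for granted in \cite{BC}, and is now a case of a theorem that Abe and
Herzig \cite{AH} prove by locally analytic methods. We include an elementary proof.

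Theorem~B requires one more principal series in the eigenspace, that is, a
companion point. To produce it we keep the strategy of \cite{Ber} and
\cite[\S3]{BC}, and here we do use the eigenvariety and Kisin's theorem on
crystalline periods. We replace the appeal to Chenevier's \'etaleness theorem
\cite{Che} by a line of commutative algebra, and we need neither
$(\varphi,\Gamma)$-modules nor the locally analytic BGG resolution.

\subsection*{Organization}
Section~\ref{s:forms} states the standard results that we use and recalls the
ordinary projector. Section~\ref{s:points} studies which principal series map to
the eigenspace. Its second half is needed only for Theorem~B.
Section~\ref{s:ext} proves Theorem~C and the irreducibility of principal series.
Theorems A and B are deduced in Section~\ref{s:BH}. No result of \cite{BC} is used.

\subsection*{Notations}
The field $L$, which we enlarge when convenient, has integers $\cO$ and
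uniformizer $\varpi$, and $\val(p)=1$. We write $z$ for the identity character of
$\Q_p^\times$ and $\nr(\phi)$ for the unramified character with $p\mapsto\phi$. The
cyclotomic character is $\varepsilon=z|z|$, of Hodge--Tate weight $-1$. Thus the
crystalline character with weight $h$ and Frobenius eigenvalue $\phi$ is
$z^{-h}\nr(\phi)$, and $\val(\phi)=h$.

In $G$ we have the diagonal torus $T$, the upper triangular Borel $B=TN$, its
opposite $B^-$, and $K=\prod_v\GL_3(\Z_p)$. A subscript $0$ denotes intersection
with $K$. We put $T^+=\{t\in T: tN_0t^{-1}\subset N_0\}$, and let $t_0\in T^+$ be
$\mathrm{diag}(p^2,p,1)$ at every place. The simple roots of $\GL_3$ are
$\alpha_1,\alpha_2$, with reflections $s_1=(12)$ and $s_2=(23)$. An integral weight
$k$ gives an algebraic character $\delta_k$ of $T$. If $k$ is dominant, $W_k$ is the
algebraic representation of highest weight $k$. Formulas written for $\GL_3$ are
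to be read at each place $v\mid p$.

Maps of Banach representations are continuous. Admissible ones form an abelian
category, in which all maps have closed image \cite{ST}. The unit ball of $V$ is
$V^\circ$.

\section{Ordinary $p$-adic automorphic forms}\label{s:forms}

\subsection{Principal series and ordinary parts}
For a continuous character $\chi\colon T\to L^\times$ let $I(\chi)$ be the space of
continuous $f\colon G\to L$ with $f(bg)=\chi(b)f(g)$ for $b\in B^-$, on which $G$
acts by right translation. (Conjugating by the longest Weyl element gives the
inductions from $B$ used in \cite{BC}.) Let $\one_\chi\in I(\chi)$ be the function
with support $B^-N_0$ which equals $1$ on $N_0$.

If $V$ is a representation of $G$, the monoid $T^+$ acts on $V^{N_0}$ by
\begin{equation}\label{e:U}
U_tx=\sum_{n\in N_0/tN_0t^{-1}}ntx .
\end{equation}
We write $V[\chi]$ for the subspace of $V^{N_0}$ where every $U_t$ acts by
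$\chi(t)$. Since $N_0$ is the disjoint union of the cosets of $tN_0t^{-1}$, we have
$\one_\chi\in I(\chi)[\chi]$. The following is Emerton's adjunction in the case of
a character \cite[Theorem 4.4.6 and Corollary 4.3.5]{EmO1}.

\begin{theo}[Emerton]\label{t:adj}
Let $\chi$ be unitary and let $V$ be an admissible unitary representation of $G$.
Evaluation at $\one_\chi$ is a bijection $\Hom_G(I(\chi),V)\to V[\chi]$. Both sides
vanish if $V=I(\chi')$ with $\chi'\ne\chi$ unitary.
\end{theo}

For $\phi=(\phi_1,\phi_2,\phi_3)$ put
$\theta_\phi=\nr(\phi_1)\otimes\nr(\phi_2)|\cdot|\otimes\nr(\phi_3)|\cdot|^2$. If no
ratio $\phi_i/\phi_j$ equals $p$, then the smooth principal series
$I(\theta_\phi)^{\sm}$ is irreducible, and its isomorphism class does not depend on
the order of the $\phi_i$. For $k$ dominant, $W_k$ is the space of algebraic
functions in $I(\delta_k)$. Multiplication of functions gives an embedding
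\begin{equation}\label{e:alg}
W_k\otimes I(\theta_\phi)^{\sm}\hookrightarrow I(\delta_k\theta_\phi),
\qquad\text{whose image contains }\one_{\delta_k\theta_\phi}.
\end{equation}

\subsection{Completed cohomology}
The space $H=\widehat H^0(K^p)_L$ consists of the continuous $L$-valued functions on
\[
Y=\mathbf G(F^+)\backslash\mathbf G(\mathbf A_{F^+}^\infty)/K^p .
\]
As $\mathbf G$ is definite, $Y$ is a finite union of open $K$-orbits with finite
stabilizers. In particular $H$ is an admissible unitary representation of $G$. The
stabilizers become trivial if $K^p$ is shrunk at one auxiliary place. Let $\cH$ be
the unramified Hecke algebra, with coefficients in $\cO$. It preserves $H^\circ$ and
commutes with $G$. We use two standard facts, normalized as in \cite[\S2]{BC}.

\begin{enumerate}
\item[(A1)] Over $\overline\Q_p$, the locally algebraic vectors of $H$ are a direct
sum of representations $W_k\otimes\pi'_p$, on which $\cH$ acts by $\lambda_{\pi'}$.
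Here $\pi'$ runs, with positive multiplicities, through the automorphic
representations of tame level $K^p$, and $k$ is the weight of $\pi'$
\cite[\S3.2]{EmI}.
\item[(A2)] Each such $\pi'$ has a semisimple Galois representation $\rho_{\pi'}$.
At the places of $F$ split over $F^+$, outside a finite set depending only on $K^p$,
it is unramified and its Frobenius traces are the values of $\lambda_{\pi'}$ on fixed
elements of $\cH$. If $\pi'_p\simeq I(\theta_\phi)^{\sm}$, then $\rho_{\pi',v}$ is
crystalline, with Frobenius eigenvalues $\phi_i$ and Hodge--Tate weights $i-1-k_i$
\cite{Rog,CH}.
\end{enumerate}

Consider the commutative rings $R^\circ=\cH[T^+]$ and $R=R^\circ[1/p]$, which act on
$H^{N_0}$ through \eqref{e:U}. A character $\chi$ of $T$ and a character $\lambda'$ of
$\cH$ define a character of $R$, whose kernel we call $\m(\chi,\lambda')$.

\begin{defi}
The pair $(\chi,\lambda')$ is an ordinary point if $\chi$ is unitary and
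$H^{\lambda'}[\chi]\neq0$. By Theorem~\ref{t:adj}, the last condition is equivalent to
$\Hom_G(I(\chi),H^{\lambda'})\ne0$.
\end{defi}

\subsection{The ordinary projector}
For a continuous character $\kappa\colon T_0\to\cO^\times$ and a representation $V$ of
$G$, let $V_\kappa$ be the $\kappa$-eigenspace of $T_0$ in $V^{N_0}$. Put $U=U_{t_0}$.
The next lemma and its proof are due to Hida (see \cite{Hid,Ger}).

\begin{lemm}\label{l:hida}
\begin{enumerate}
\item The operators $U^{n!}$ converge pointwise on $H_\kappa$ to an $R$-linear
idempotent $e$. The space $eH_\kappa$ is finite dimensional, and $U-c$ is bijective on
$(1-e)H_\kappa$ for all $c\in\cO^\times$.
\item If $K$ acts freely on $Y$, the $R^\circ$-module $eH_\kappa^\circ/p^m$ depends only
on $\kappa$ modulo $p^m$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $m$ and let $J_j=K\cap t_0^{-j}Kt_0^j$. For $j$ at least some $j_0\geq1$, the
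diagonal entries extend $\kappa\bmod p^m$ to a character of $J_j$. Let $\mathcal F_j$ be
the finite module of functions $Y\to\cO/p^m$ on which $J_j$ acts by this character.
Every element of $H^\circ_\kappa/p^m$ is locally constant, so it lies in some
$\mathcal F_j$. By the Iwahori factorization, representatives of
$N_0/t_0N_0t_0^{-1}$ also represent $J_j/t_0J_{j+1}t_0^{-1}$. Hence
$U\mathcal F_{j+1}\subset\mathcal F_j$.

Thus every element of $H^\circ_\kappa/p^m$ is carried by a power of $U$ into the finite
$U$-stable module $\mathcal F_{j_0}$. It follows that $e$ exists and that
$eH_\kappa^\circ/p^m$ is finite, so $eH_\kappa^\circ$ has finite rank. On $(1-e)H_\kappa$
we have $U^n\to0$ pointwise, and a geometric series inverts $U-c$.

If $K$ acts freely, then $Y\simeq Y/B_0\times B_0$ as a $B_0$-space. So
$H_\kappa^\circ/p^m$ is the module of all continuous functions $Y\to\cO/p^m$ on which
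$B_0$ acts by $\kappa$. This gives (2).
\end{proof}

\section{On ordinary and companion points}\label{s:points}

We return to $\pi$, $\lambda$ and $\rho$, and assume that every $\rho_v$ is generic
ordinary. Write $\psi_i=z^{-h_i}\nr(\phi_i)$. The $\phi_i$ have distinct valuations,
and genericity says that no ratio $\phi_i/\phi_j$ equals $p$. For
$\sigma=(\sigma_v)\in\prod_vS_3$ put
\[
\chi_\sigma=\psi_{\sigma(1)}\otimes\psi_{\sigma(2)}\varepsilon\otimes
\psi_{\sigma(3)}\varepsilon^2,\qquad
\theta_\sigma=\theta_{(\phi_{\sigma(1)},\phi_{\sigma(2)},\phi_{\sigma(3)})}.
\]
The $\chi_\sigma$ are unitary and pairwise distinct.

As in \cite[\S3.4]{BC} we take $\pi$ unramified above $p$. (This is automatic: by
local-global compatibility at $p$ \cite{BLGGT}, $\pi_p$ is a constituent of
$I(\theta_1)^{\sm}$, which is irreducible.) Thus $\pi_p\simeq I(\theta_\sigma)^{\sm}$ for
every $\sigma$, and the weight $k$ of $\pi$ is given by $k_i=i-1-h_i$. From (A1) and
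\eqref{e:alg} we get
\begin{equation}\label{e:classical}
H^\lambda[\delta_k\theta_\sigma]\text{ contains a non-zero locally algebraic vector, for
every }\sigma .
\end{equation}

\subsection{The Galois representation at an ordinary point}
A \emph{flag of type $\tau\in S_3$} in $\rho_v$ is a full flag of subrepresentations
whose graded pieces, from the bottom up, are
$\psi_{\tau(1)},\psi_{\tau(2)},\psi_{\tau(3)}$. Part (2) below is the familiar ordinarity
of Galois representations in Hida families (compare \cite{Ger}). We prove it because we
assume nothing about $\overline\rho$. The trace identity used to pass to the limit is
borrowed from \cite{ACC}.

\begin{prop}\label{p:flag}
\begin{enumerate}
\item The pair $(\chi_1,\lambda)$ is an ordinary point.
\item If $(\chi_\sigma,\lambda)$ is an ordinary point, then $\rho_v$ has a flag of type
$\sigma_v$ for every $v\mid p$.
\end{enumerate}
\end{prop}

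\begin{proof}
Since $\chi_1=\delta_k\theta_1$, part (1) follows from \eqref{e:classical}. For (2) we may
shrink $K^p$ at an auxiliary place and omit that place from $\cH$. So assume that $K$
acts freely on $Y$.

\emph{Step 1: approximation.} Let $\mu\colon R^\circ\to\cO$ be the character given by
$(\chi_\sigma,\lambda)$. On $T_0$ we have $\chi_\sigma=\delta_a$ for an integral weight $a$.
For large $m$ put
\[
a'=a+(p-1)p^m(2,1,0),\qquad M=eH^\circ_{\delta_{a'}} .
\]
By Lemma~\ref{l:hida}, $M/p^m\simeq eH^\circ_{\delta_a}/p^m$. So the rank $r$ of $M$ does not
depend on $m$, and $M/p^m$ contains a $\mu$-eigenvector which is non-zero modulo $\varpi$.

Triangularize the action of $R^\circ$ on $M\otimes\overline\Q_p$, with diagonal characters
$\mu_1,\dots,\mu_r$. For any $y_1,\dots,y_r\in R^\circ$ the product
$\prod_j(y_j-\mu_j(y_j))$ kills $M$. Applying it to our eigenvector gives
\[
\sum_{j=1}^r\val\bigl(\mu(y_j)-\mu_j(y_j)\bigr)\geq m .
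\]
As the $y_j$ can be chosen independently, some $\mu_j$ is congruent to $\mu$ modulo
$p^{m/r}$ on all of $R^\circ$. In particular $\mu_j$ takes unit values on $T^+$. Since
$R^\circ$ is commutative, $\mu_j$ has an eigenvector. So, over a finite extension of $L$, it
is an ordinary point $(\chi',\lambda')$, congruent to $(\chi_\sigma,\lambda)$ modulo $p^{m/r}$.

\emph{Step 2: the point $(\chi',\lambda')$ is classical.} Write
\[
\chi'=\delta_{a'}\theta_{\phi'}=\psi'_1\otimes\psi'_2\varepsilon\otimes\psi'_3\varepsilon^2,
\qquad \psi'_i=z^{-h'_i}\nr(\phi'_i),\quad h'_i=i-1-a'_i .
\]
As $\chi'$ is unitary, $\val(\phi'_i)=h'_i$. For large $m$ we have $h'_{i+1}-h'_i\geq2$, so
$a'$ is dominant and $I(\theta_{\phi'})^{\sm}$ is irreducible. Theorem~\ref{t:adj} and
\eqref{e:alg} give a non-zero map $W_{a'}\otimes I(\theta_{\phi'})^{\sm}\to H^{\lambda'}$. By
(A1) and (A2), $\lambda'$ has a Galois representation $\rho'$ such that $\rho'_v$ is
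crystalline with weights $h'_i$ and eigenvalues $\phi'_i$.

In $D_{\cris}(\rho'_v)$, the eigenvectors for $\phi'_1,\dots,\phi'_i$ span a subspace with
Newton number $h'_1+\dots+h'_i$. This is the least possible Hodge number in dimension $i$,
so the subspace is weakly admissible and comes from a subrepresentation. Thus $\rho'_v$ is
upper triangular with diagonal $\psi'_1,\psi'_2,\psi'_3$. Consequently, for $g\in G_F$ and
$g_1,g_2,g_3\in G_{F_{\tilde v}}$,
\[
\tr\Bigl(\rho'(g)\bigl(\rho'(g_1)-\psi'_1(g_1)\bigr)\bigl(\rho'(g_2)-\psi'_2(g_2)\bigr)
\bigl(\rho'(g_3)-\psi'_3(g_3)\bigr)\Bigr)=0 .
\]

\emph{Step 3: the limit.} The left side is an integral polynomial in values of $\tr\rho'$
and of the $\psi'_i$. Modulo $p^{m/r}$ we have $\psi'_i\equiv\psi_{\sigma(i)}$, and also
$\tr\rho'\equiv\tr\rho$ by (A2) and Chebotarev's theorem. Letting $m\to\infty$ gives the same
identity for $\rho$ and the $\psi_{\sigma(i)}$. Since $\rho$ is semisimple, the trace form on
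the span of $\rho(G_F)$ is non-degenerate. Hence
$\mathfrak a_1\mathfrak a_2\mathfrak a_3$ kills the space $V$ of $\rho_v$, where
$\mathfrak a_i\subset L[G_{F_{\tilde v}}]$ is the kernel of $\psi_{\sigma(i)}$. On the $i$th
graded piece of
\[
0\subset\mathfrak a_2\mathfrak a_3V\subset\mathfrak a_3V\subset V
\]
the group therefore acts by $\psi_{\sigma(i)}$. Each of these characters occurs once in $V$,
so this is a flag of type $\sigma_v$.
\end{proof}

\subsection{Companion points}\label{ss:comp}
In this subsection, which serves only for Theorem~B, we assume that $F^+=\Q$, that $\rho_p$
is indecomposable, and that it has a flag of type $s=s_i$ for some $i\in\{1,2\}$. Being
semisimple, $\rho$ is then absolutely irreducible.

Put $n_j=h_{j+1}-h_j=k_j-k_{j+1}+1$ and $\xi=\delta_k\theta_s$, so that
$\chi_s=\xi\alpha_i^{-n_i}$. Let $S$ be the space of locally analytic vectors in $H_{\delta_k}$
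which are killed by a power of $\m(\xi,\lambda)$. It is non-zero by \eqref{e:classical}. Put
also
\[
V=(\wedge^i\rho_p)\otimes\varepsilon^{h_1+\dots+h_i},\qquad
\psi=\psi_{s(1)}\cdots\psi_{s(i)}\,\varepsilon^{h_1+\dots+h_i}.
\]
The representation $V$ is crystalline, with weights $0,n_i,n_1+n_2$ and distinct Frobenius
eigenvalues. The flag of type $s$ makes $\psi$ a subrepresentation of $V$, of weight $n_i$.
Let $\Phi$ be its Frobenius eigenvalue.

Let $A$ be the completed local ring of the eigenvariety at the classical point given by
$\pi$ and the refinement $(\phi_{s(1)},\phi_{s(2)},\phi_{s(3)})$. Let
$\Lambda=L[[x_1,x_2,x_3]]$ be that of weight space at $\delta_k$, the $j$th Sen weight being
$h_j+x_j$. We use two published facts about these rings.

\begin{enumerate}
\item[(E1)] The ring $A$ is a finite local $\Lambda$-algebra, generated by the image of a map
$R\to A$ which sends $\m(\xi,\lambda)$ into $\m_A$. There is an $A$-module $M$, finite free over
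$\Lambda$, with $M/\m_\Lambda M\simeq S$ as $R$-modules. This is the construction of the
eigenvariety \cite[\S7.3]{BCh}, \cite{Loe}. See \cite[\S3.10]{Loe} for the identification of
finite slope forms with vectors of $H$.
\item[(E2)] Let $\tau\colon A\to L[u]/(u^2)$ be a map of $L$-algebras. It gives a deformation
of $\rho_p$ with Sen weights $h_j+\tau(x_j)$. A twist $\widetilde V$ of its $i$th exterior power
deforms $V$, has $0$ as a Sen weight, and is such that
$D_{\cris}(\widetilde V)^{\varphi=\widetilde\Phi}$ contains a free $L[u]/(u^2)$-module of rank
one, for some lift $\widetilde\Phi$ of $\Phi$. This is Kisin's theorem \cite{Kis}, in the form
\cite[Theorem 4.3.2 and \S7.5]{BCh}. It applies because $\wedge^i\rho$ is absolutely irreducible
and $\Phi$ is a simple eigenvalue.
\end{enumerate}

\begin{lemm}\label{l:ram}
The image of $x_{i+1}-x_i$ in $A$ lies in $\m_A^2$.
\end{lemm}

\begin{proof}
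We must show that every $\tau$ as in (E2) kills $x_{i+1}-x_i$. Let $E\subset\widetilde V$ be the
preimage of $\psi\subset V$, of dimension $4$ over $L$. Let $d$ generate the free module in
(E2). Its image in $D_{\cris}(V)$ has eigenvalue $\Phi$, so it lies in $D_{\cris}(\psi)$, and
$d\in D_{\cris}(E)$. As $ud\neq0$, the vector $d$ is not in the three-dimensional subspace
$D_{\cris}(u\widetilde V)$. Hence $E$ is crystalline, and its Sen operator is semisimple.

Now $n_i$ is not a weight of $\widetilde V/E=V/\psi$. So the generalized $n_i$-eigenspace of the
Sen operator of $\widetilde V$ comes from $E$, and the operator acts on it by the scalar $n_i$.
The Sen weight $n_i+\tau(x_{i+1}-x_i)$ of $\widetilde V$ is therefore equal to $n_i$.
\end{proof}

\begin{prop}\label{p:comp}
The pair $(\chi_s,\lambda)$ is an ordinary point.
\end{prop}

\begin{proof}
Suppose not. We first show that $S$ consists of locally algebraic vectors. Let
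$X_j\in\mathfrak{gl}_3$ be a root vector for $-\alpha_j$. In the Verma module of highest weight
$k$, the vector $X_j^{n_j}\otimes1$ is killed by $\Lie N$, hence fixed by $N$. So if $\Lie B$ acts
by $k$ on a locally analytic vector $f$, then
\[
bX_j^{n_j}f=\alpha_j(b)^{-n_j}X_j^{n_j}bf\qquad(b\in B).
\]
Therefore $X_j^{n_j}S\neq0$ would imply $H^\lambda[\xi\alpha_j^{-n_j}]\neq0$. For $j=i$ we have
assumed this to be false. For $j\ne i$, take $t\in T^+$ with $\alpha_i(t)=1$ and $\alpha_j(t)=p$.
Then $U_t$ would have the eigenvalue $\chi_s(t)p^{-n_j}$, which is impossible because $U_t$
preserves the unit ball. So $X_1^{n_1}$ and $X_2^{n_2}$ both kill $S$. These are the defining
relations of $W_k$, so every non-zero vector of $S$ generates $W_k$ under $\mathfrak{gl}_3$ and
is locally algebraic.

Next we show that $\m(\xi,\lambda)S=0$. We may check this in each summand $W_k\otimes\pi'_p$ of
(A1), where $\cH$ acts by scalars. There $S$ is identified with a subspace of the generalized
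$\theta_s$-eigenspace in $(\pi'_p)^{N_0}$. That space injects into the Jacquet module of
$\pi'_p$, because $U$ is locally nilpotent on the kernel of $(\pi'_p)^{N_0}\to(\pi'_p)_N$. If it
is non-zero, then $\pi'_p$ is a constituent of $I(\theta_s)^{\sm}$, hence equal to it. The
Jacquet module is then a sum of six distinct characters, so $T^+$ acts by scalars too.

By (E1) we now have $\m_AM=\m_\Lambda M$, and hence $\m_A^2M=\m_\Lambda^2M$. Lemma~\ref{l:ram}
gives $(x_{i+1}-x_i)M\subset\m_\Lambda^2M$. This is absurd, since $M$ is free over $\Lambda$ and
non-zero.
\end{proof}

\section{An extension theorem}\label{s:ext}

\subsection{Proof of Theorem C}
Uniqueness is immediate from the hypothesis. Given $f\colon\Pi'\to H^\lambda$, let $\cH$ act on
$\Pi$ through $\lambda$, and push out along $f\colon\Pi'\to H$. We obtain an $\cH$-equivariant
exact sequence of admissible unitary representations
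\begin{equation}\label{e:push}
0\to H\to E\to I(\chi)\to0,
\end{equation}
together with a map $\Pi\to E^\lambda$ which restricts to $f$. It suffices to find a
$G$-equivariant section $I(\chi)\to E^\lambda$. For then $E^\lambda=H^\lambda\oplus I(\chi)$, and the
composite $\Pi\to E^\lambda\to H^\lambda$ extends $f$.

First, \eqref{e:push} splits over $K$. Choose representatives $y_j$ of the $K$-orbits in $Y$.
By the Hahn--Banach theorem, evaluation at $y_j$ extends from $H$ to a continuous linear form
$\ell_j$ on $E$. By averaging we make $\ell_j$ invariant under the finite stabilizer of $y_j$.
Sending $x\in E$ to the function $y_jg\mapsto\ell_j(gx)$, for $g\in K$, is a $K$-equivariant
retraction $E\to H$.

Put $\kappa=\chi|_{T_0}$ and $\m=\m(\chi,\lambda)$. The splitting shows that
$E_\kappa\to I(\chi)_\kappa$ is surjective. So the preimage of $L\one_\chi$ in $E_\kappa$ is an
extension of $R/\m$ by $H_\kappa$, as a module over the commutative ring $R$. We claim that
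\[
\Ext^1_R(R/\m,H_\kappa)=0 .
\]
Since $\m$ kills $\Ext^1_R(R/\m,-)$, it is enough to find, for each of the summands
$(1-e)H_\kappa$ and $eH_\kappa$, an element of $\m$ which acts bijectively on it. On the first,
$U-\chi(t_0)$ will do, by Lemma~\ref{l:hida}. The second is finite dimensional, and has no
$\m$-torsion because $H^\lambda[\chi]=0$. So its annihilator is not contained in $\m$, and some
element of $\m$ acts on it as the identity. This proves the claim.

Thus $\one_\chi$ lifts to a vector of $E^\lambda[\chi]$. By Theorem~\ref{t:adj} this vector defines
a map $I(\chi)\to E^\lambda$. Its composite with $E\to I(\chi)$ fixes $\one_\chi$, so it is the
identity, again by Theorem~\ref{t:adj}. This is the required section. \qed

\subsection{Irreducibility of unitary principal series}
The following local statement is a case of \cite[Theorem 1.1]{AH}, and a reader who grants it
can go on to Section~\ref{s:BH}. The proof given here starts from Vign\'eras' description of
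mod $p$ principal series as representations of $B$ \cite{Vig}.

\begin{prop}\label{p:irr}
If $\chi$ is unitary and is fixed by no simple reflection, then $I(\chi)$ is topologically
irreducible.
\end{prop}

\begin{proof}
Let $V_m=I(\chi)^\circ/\varpi^m$. It is the space of locally constant sections of a line bundle on
$B^-\backslash G$. For $Z$ locally closed in $B^-\backslash G$, let $V_m(Z)$ be the space of
compactly supported sections over $Z$. We represent Weyl elements $w$ by permutation matrices,
and put $C_w=B^-\backslash B^-wB$ and $N_w=N\cap w^{-1}Nw$. The $B$-representation $V_m$ is filtered
with graded pieces
\[
V_m(C_w)\simeq C_c^\infty(N_w,\cO/\varpi^m).
\]
Here $N_w$ acts by right translation and $(tf)(n)=\chi(wtw^{-1})f(t^{-1}nt)$. We make two
observations.

(a) \emph{The $B$-representation $V_1(C_w)$ is irreducible.} A non-zero function is supported in
some compact open subgroup $N'$ of $N_w$. As $N'$ is pro-$p$, the span of its $N'$-translates
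contains a non-zero invariant vector, hence the characteristic function of $N'$. The translates
of the latter under $TN_w$ span $V_1(C_w)$.

(b) \emph{For a root $\gamma>0$, the coinvariants of $V_m(C_w)$ under the root group $N_\gamma$
vanish if and only if $w\gamma>0$.} If $w\gamma<0$, evaluation at $w$ is an invariant linear form. If
$w\gamma>0$, then $N_\gamma\subset N_w$, and as an $N_\gamma$-module $V_m(C_w)$ is a sum of copies of
$C_c^\infty(\Q_p,\cO/\varpi^m)$. This has no coinvariants, since the characteristic function of a
ball is a sum of $p^m$ translates of one function.

So the $V_1(C_w)$ are irreducible and pairwise non-isomorphic, and $V_m(C_w)$ is a successive
extension of $m$ copies of $V_1(C_w)$.

Let $\Omega\subset I(\chi)$ be a non-zero closed subrepresentation, and put
$\Omega_m=\Omega^\circ/\varpi^m\subset V_m$. This is a successive extension of $m$ copies of
$\Omega_1$. Choose $w$ of minimal length such that $V_1(C_w)$ is a $B$-constituent of $\Omega_1$. If
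$w=1$, then $\Omega_1$ contains the submodule $V_1(C_1)$ attached to the open cell. Its
$G$-translates span $V_1$, so $\Omega_1=V_1$ and $\Omega=I(\chi)$.

Suppose that $w\neq1$. Choose a simple root $\alpha$ with $w\alpha<0$, let $s$ be its reflection, and
put $P=B\cup BsB$. The set $Z=C_w\cup C_{ws}$ is a $P$-orbit in which $C_{ws}$ is open. Let
$Q\subset V_m(Z)$ consist of the restrictions of the elements of $\Omega_m$ that vanish on
$\overline Z\setminus Z$. It is stable under $P$. It accounts for all occurrences of $V_1(C_w)$ and
$V_1(C_{ws})$ in $\Omega_m$, so it contains the first $m$ times and the second not at all. Hence
restriction $Q\to V_m(C_w)$ is bijective, and \emph{the action of $B$ on $V_m(C_w)$ extends to $P$}.

Conjugating (b) by $s$, we find that $w\gamma$ and $ws\gamma$ have the same sign for every positive
root $\gamma\neq\alpha$. So $s$ normalizes $N_w$, and also $N_{w,0}=N_w\cap K$. Moreover, if $\beta$ is
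the other simple root in the same factor $\GL_3$, then $w\beta$ and $w(\alpha+\beta)$ have the same
sign. Their difference $-w\alpha$ cannot then be the highest root, so it is simple. Thus
$wsw^{-1}$ is a simple reflection.

Define operators $U'_t$ on $V_m(C_w)^{N_{w,0}}$ by \eqref{e:U}, with $N_{w,0}$ in place of $N_0$. They
make sense for $t$ in $T^+$ or in $sT^+s$. The characteristic function $f$ of $N_{w,0}$ satisfies
$U'_tf=\chi(wtw^{-1})f$. Therefore
\[
U'_t(sf)=sU'_{sts}f=\chi(wstsw^{-1})\,sf\qquad(t\in T^+).
\]
The left side is supported in $t\supp(sf)t^{-1}N_{w,0}$, which equals $N_{w,0}$ when $t$ is a large
power of $t_0$. So $sf=cf$ for a scalar $c$, with $c^2=1$. Comparing eigenvalues gives
$\chi(wtw^{-1})\equiv\chi(wstsw^{-1})$ modulo $\varpi^m$, for $t\in T^+$ and hence for all $t\in T$. As
$m$ is arbitrary, $wsw^{-1}$ fixes $\chi$, a contradiction.
\end{proof}

\section{Application to the representations of Breuil and Herzig}\label{s:BH}

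\subsection{The ordinary representations}
Theorem~\ref{t:adj} and Proposition~\ref{p:irr} hold for $G$ and equally for each of its factors. By
genericity no simple reflection fixes any $\chi_\sigma$. So in both settings the $I(\chi_\sigma)$ are
irreducible and pairwise non-isomorphic.

We recall the definition of $\Pi(\rho_v)^{\ord}$ at one place, following \cite[\S3.3]{BH} with the
normalization of \cite[\S5.1]{BC}. Let $\sigma\in S_3$ and let $s$ be a simple reflection. Parabolic
induction of the non-split extension between two unitary principal series of $\GL_2(\Q_p)$ gives a
non-split extension of admissible unitary representations of $\GL_3(\Q_p)$
\begin{equation}\label{e:BH}
0\to I(\chi_\sigma)\to\Pi(\sigma,s)\to I(\chi_{\sigma s})\to0 .
\end{equation}
Let $\rho_v$ be indecomposable. It has a flag of type $s_i$ exactly when its subquotient with
constituents $\psi_i,\psi_{i+1}$ splits. So it is totally indecomposable if and only if it has no flag
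of type $s_1$ or $s_2$. In that case
\[
\Pi(\rho_v)^{\ord}=\Pi(1,s_1)\oplus_{I(\chi_1)}\Pi(1,s_2).
\]
Otherwise it has a flag of type $s$, where $\{s,s'\}=\{s_1,s_2\}$, and
\[
\Pi(\rho_v)^{\ord}=\Pi(1,s')\oplus\Pi(s,s').
\]

\begin{lemm}\label{l:local}
\begin{enumerate}
\item In the first case, there is no non-zero map $I(\chi_{s_i})\to\Pi(\rho_v)^{\ord}$ for $i=1,2$.
\item In the second case, $\rho_v$ has no flag of type $s'$ or $ss'$.
\end{enumerate}
\end{lemm}

\begin{proof}
The three constituents in (1) are irreducible and distinct. So a non-zero map would land in
$\Pi(1,s_i)$ and split \eqref{e:BH}.

For (2), note that no $\psi_j$ is both a subrepresentation and a quotient of $\rho_v$, since it would be
a direct summand. If $s=s_1$, then $\psi_2$ and $\psi_1$ are subrepresentations, and flags of type $s'$
and $ss'$ would respectively make them quotients. If $s=s_2$, then $\psi_2$ and $\psi_3$ are quotients,
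and such flags would make them subrepresentations.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem A]
Let $\Pi=\widehat\bigotimes_v\Pi(\rho_v)^{\ord}$. The completed tensor product of Banach spaces is exact.
So $\Pi$ has a finite filtration by closed subrepresentations which starts with $I(\chi_1)$, and whose
other graded pieces are the $I(\chi_\sigma)$ with $1\neq\sigma\in\prod_v\{1,s_1,s_2\}$.

By Proposition~\ref{p:flag}(1) there is a non-zero map $I(\chi_1)\to H^\lambda$, which is injective by
irreducibility. No $\rho_v$ has a flag of type $s_1$ or $s_2$, so by Proposition~\ref{p:flag}(2) none of
the other graded pieces has a non-zero map to $H^\lambda$. Applying Theorem~C at each step of the
filtration, we extend our map to $f\colon\Pi\to H^\lambda$.

Suppose that $\ker f\neq0$, and intersect it with the first step of the filtration that it meets. This
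gives an embedding $\iota\colon I(\chi_\sigma)\to\Pi$ with $\sigma_v\neq1$ for some $v$. Choose a pure
tensor $x_v\otimes x^v\neq0$ in $I(\chi_\sigma)$, where $x^v$ collects the factors away from $v$. Choose a
continuous linear form $\ell$ on $\widehat\bigotimes_{v'\neq v}\Pi(\rho_{v'})^{\ord}$ such that
$(1\otimes\ell)\iota(x_v\otimes x^v)\ne0$. Then $x\mapsto(1\otimes\ell)\iota(x\otimes x^v)$ is a non-zero
$\GL_3(\Q_p)$-map $I(\chi_{\sigma_v})\to\Pi(\rho_v)^{\ord}$, contrary to Lemma~\ref{l:local}(1). So $f$ is
injective. By admissibility it is a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~A we may assume that $\rho_p$ has a flag of type $s$, so that
$\Pi(\rho_p)^{\ord}=\Pi(1,s')\oplus\Pi(s,s')$. This representation has finite length. As \eqref{e:BH} is
non-split, its socle is $I(\chi_1)\oplus I(\chi_s)$, and the quotient by the socle is
$I(\chi_{s'})\oplus I(\chi_{ss'})$.

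The two summands of the socle are irreducible and distinct, so the socle embeds in $H^\lambda$ by
Propositions~\ref{p:flag}(1) and~\ref{p:comp}. By Lemma~\ref{l:local}(2) and
Proposition~\ref{p:flag}(2), neither $I(\chi_{s'})$ nor $I(\chi_{ss'})$ has a non-zero map to $H^\lambda$.
Two applications of Theorem~C extend the embedding to $\Pi(\rho_p)^{\ord}$. The extension is injective on
the socle, hence injective, and its image is closed by admissibility.
\end{proof}

\end{document}
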